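\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem 4.1}
\newtheorem*{thmB}{Theorem 5.1}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\title{Counting Boundary Slopes and Epimorphisms of 2-Bridge Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoste and Shanahan proved that the larger knot in a nontrivial
Ohtsuki--Riley--Sakuma pair is either a torus knot or has at least five
distinct boundary slopes, and that a 2-bridge knot with exactly three
distinct boundary slopes is minimal in the Silver--Whitten partial order.
We give short proofs of both theorems. The first follows from a lower bound
for the number of slopes that can be read from any one continued fraction,
and needs no classification of the knots with four slopes. The second
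follows by counting the poles of a trace function, and needs neither the
A-polynomial nor the irreducibility of any character variety.
\end{abstract}

\maketitle

\section{Introduction}

When one knot group maps onto another, we expect the first knot to be the more
complicated, and it is natural to look for invariants that show this.
Following Silver and Whitten \cite{SW}, write $K_1\ge K_2$ if some epimorphism
from the group of $K_1$ onto the group of $K_2$ carries a peripheral subgroup
into a peripheral subgroup. Write $K_1\equiv K_2$ if the knots agree up to
mirror image, and call $K_1$ \emph{minimal} if $K_1\ge K_2$ holds only when
$K_2\equiv K_1$ or $K_2$ is the unknot.

Ohtsuki, Riley and Sakuma \cite{ORS} attach to each 2-bridge knot $K_r$ an
infinite family of 2-bridge knots $K_{r'}\ge K_r$. These \emph{ORS pairs} are
described in Section~4. Such a pair is \emph{nontrivial} if $K_r$ is knotted
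and $K_{r'}\not\equiv K_r$. Hoste and Shanahan \cite{HS} found that the number
of boundary slopes is sensitive to the partial order. The purpose of this paper
is to give simpler proofs of their two main results.

\begin{thmA}
Let $K_{r'}\ge K_r$ be a nontrivial ORS pair. Then either
\begin{enumerate}
\item[i.] both knots are torus knots, and $K_{r'}$ has exactly two distinct
boundary slopes, or
\item[ii.] $K_{r'}$ has five or more distinct boundary slopes.
\end{enumerate}
\end{thmA}

The proof in \cite{HS} first classifies the 2-bridge knots with at most four
slopes, which fall into nine families. It then converts the continued fraction
of $r'$ to a positive one by two inductions, and compares the short fractions
that remain with the classification. We omit both the classification and the
conversion. Lemma~\ref{count} bounds the number of slopes in terms of a
continued fraction with arbitrary signs, so it applies to the fraction that the
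ORS construction provides.

\begin{thmB}
Every 2-bridge knot with exactly three distinct boundary slopes is minimal.
\end{thmB}

The original proof uses Theorem~4.1, the detection of slopes by the
A-polynomial, a theorem of Gonz\'alez-Acu\~na and Ram\'irez \cite{GR}, and nine
cases. The last case rests on the irreducibility and genus of the character
varieties of double twist knots, due to Macasieb, Petersen and van Luijk
\cite{MPV}. Two other routes are now available. Knots with three slopes are
double twist knots, and Nagasato, Suzuki and Tran \cite{NST} deduce the
minimality of these from the irreducibility theorem of \cite{MPV}.
Alternatively, one can combine Theorem~4.1 with the description of all
epimorphisms between 2-bridge knot groups by Aimi, Lee, Sakai and Sakuma
\cite{ALSS}, which depends on the classification of parabolic generating pairs
announced by Agol. We use none of these results. Instead we compute the degree
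of the meridian trace on an arbitrary curve of representations, and finish with
a congruence between determinants.

Several ideas below are borrowed. Lemma~\ref{count} develops the argument of
\cite[Lemma 3.1]{HS}, where distinct slopes come from a monotone sequence of
paths in the Farey graph. The move we call a flip is a case of
Riemenschneider's duality for continued fractions \cite{Rie}. Substitutions of
this kind were applied to boundary slopes by Mattman, Maybrun and Robinson
\cite{MMR}; see also \cite{CKLSV} for moves between these fractions. Counting
block by block in an ORS fraction is familiar from Suzuki's work on crossing
numbers \cite{Su}. The trace formulas in Section~5 are known \cite{MPV,Tr}, and
the idea of separating their variables comes from \cite{MPV}. We derive all of
these identities here.

\section{Preliminaries}

Let $r=p/q$ be in lowest terms with $q\ge3$ odd, and let $K_r$ be the
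corresponding 2-bridge knot. Its determinant is $q=|\Delta_{K_r}(-1)|$. We have
$K_{p/q}\equiv K_{p'/q}$ when $p'\equiv\pm p^{\pm1}\pmod q$, and $K_{p/q}$ is a
torus knot exactly when $p\equiv\pm1\pmod q$. A torus knot has exactly two
boundary slopes. For these facts see \cite{BZ,HT}.

Our continued fractions are subtractive:
\[
[b_0;b_1,\dots,b_\ell]=b_0-\cfrac{1}{b_1-\cfrac{1}{\ddots-\cfrac{1}{b_\ell}}}\,.
\]
An \emph{expansion} of $r$ is an integer vector $\mathbf b=(b_1,\dots,b_\ell)$,
with all $|b_i|\ge2$, such that $r=[b_0;\mathbf b]$ for some integer $b_0$. Let
$\sigma(\mathbf b)$ be the number of positive entries minus the number of
negative entries. Negating $\mathbf b$ gives an expansion of $-r$, which
represents the mirror image. The knots with an expansion of length one are the
torus knots. A knot with an expansion consisting of two even entries bounds a
plumbing of two annuli, and so has genus one.

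\begin{theorem}[Hatcher--Thurston {\cite[Theorem 1 and Proposition 2]{HT}}]
\label{HT}
Up to one overall sign, the boundary slopes of $K_r$ are the numbers
$2(\sigma(\mathbf b)-\sigma(\mathbf b^0))$, where $\mathbf b$ runs over the
expansions of $r$ and $\mathbf b^0$ is the expansion with all entries even.
\end{theorem}

Thus counting slopes means counting values of $\sigma$. Nothing more is needed
for Theorem~4.1. In Section~5 we also use two general facts about 2-bridge knot
groups, both of which are used in \cite{HS} as well.

\begin{theorem}[Boileau--Boyer {\cite[Theorem 3.15]{BB}}; see also \cite{SW2}]
\label{BB}
Suppose that $K_1$ is a 2-bridge knot, $K_2$ is a nontrivial knot, and
$K_1\ge K_2$. Then $K_2$ is a 2-bridge knot. Either $K_2\equiv K_1$, or the
determinant of $K_2$ is a proper divisor of that of $K_1$.
\end{theorem}

The epimorphism here sends a meridian to a conjugate of $\mu^{\pm1}$, where
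$\mu,\lambda$ are the meridian and longitude of $K_2$. Indeed, the image is
peripheral and normally generates the group. So it is conjugate to some
$\mu^{\pm1}\lambda^b$, and filling along this curve gives a simply connected
manifold. Property~P \cite{KM} gives $b=0$.

\begin{theorem}[Schubert, Riley; see \cite{BZ,Ri}]
\label{Riley}
If $0<p<q$ and $p$ is odd, the group of $K_{p/q}$ is
$\langle x,y\mid wx=yw\rangle$, where $x$ and $y$ are meridians and
\[
w=x^{\epsilon_1}y^{\epsilon_2}\cdots x^{\epsilon_{q-2}}y^{\epsilon_{q-1}},
\qquad \epsilon_i=(-1)^{\lfloor ip/q\rfloor}.
\]
There is a polynomial $\Phi\in\mathbb Z[M^{\pm1}][u]$, monic of degree
$(q-1)/2$ in $u$, such that
\[
x\mapsto\begin{pmatrix}M&1\\0&M^{-1}\end{pmatrix},\qquad
y\mapsto\begin{pmatrix}M&0\\-u&M^{-1}\end{pmatrix}
\]
defines a representation if and only if $\Phi(M,u)=0$.
\end{theorem}

\section{2-bridge knots with few boundary slopes}

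Write $c^{[j]}$ for $j$ consecutive entries equal to $c$. For $b\ge2$ and
$j\ge0$, the following \emph{flip} preserves the value of a continued fraction:
\begin{equation}\label{flip}
(\dots,e,\,2^{[j]},\,b,\,f,\dots)\ \longrightarrow\
(\dots,e-1,\,-(j+2),\,(-2)^{[b-2]},\,f-1,\dots).
\end{equation}
Here $e$ may be the integer part $b_0$, and $f$ may be absent. To verify this,
recall that for $\epsilon=\pm1$ adjacent entries $e,f$ can be exchanged for
$e+\epsilon,\epsilon,f+\epsilon$. Insert $-1$ in this way $b-1$ times, each time
immediately after the entry that began as $b$. This turns $b,f$ into
$1,-1,(-2)^{[b-2]},f-1$. Then delete an entry $1$, by the reverse move, $j+1$
times.

To \emph{flip the entry $b$} is to apply \eqref{flip} with $j=0$, or the negated
rule if $b\le-2$. This replaces $b$ by $|b|-1$ entries $\pm2$ of the opposite
sign, and subtracts the sign of $b$ from each neighbor. If the result is again
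an expansion, its value of $\sigma$ is the old value minus $b$.

Call an entry of an expansion \emph{marked} if it is the last entry, or has
absolute value at least $3$, or is followed by an entry of the opposite sign.
Call an expansion \emph{mixed} if it has entries of both signs.

\begin{lemma}\label{count}
Suppose that an expansion $\mathbf b$ of $r$ has $P$ marked positive entries and
$N$ marked negative entries. Then, on the expansions of $r$, the function
$\sigma$ takes at least $P$ values below $\sigma(\mathbf b)$ and at least $N$
values above it. Consequently:
\begin{enumerate}
\item[i.] $K_r$ has at least $P+N+1$ distinct boundary slopes.
\item[ii.] If $\sigma$ takes $h\ge1$ values on the mixed expansions of $r$, then
$K_r$ has at least $h+2$ distinct boundary slopes.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $P>0$. Apply \eqref{flip} to the last positive entry $b$, with $j$ as
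large as possible. Then $f$ is negative or absent, and $e$ is negative, at least
$3$, or the integer part. So the result is an expansion, and $\sigma$ has
decreased. It has exactly $P-1$ marked positive entries: $b$ was marked, the $j$
twos were not, and if $e$ is a positive entry then it is marked both before and
after the flip. Induction gives $P$ values below $\sigma(\mathbf b)$, and
negation gives $N$ values above.

Part (i) now follows from Theorem~\ref{HT}. A mixed expansion has $P,N\ge1$, so
its value of $\sigma$ is neither the least nor the greatest. This gives (ii).
\end{proof}

\begin{lemma}\label{nearest}
Every $r$ has an expansion in which all entries are marked. If $K_r$ is not a
torus knot, then $r$ has a mixed expansion.
\end{lemma}

\begin{proof}
Use the nearest integer algorithm. Put $r_0=r$, let $b_i$ be an integer nearest
to $r_i$, and put $r_{i+1}=1/(b_i-r_i)$, stopping when $r_i=b_i$. For $i\ge1$ we
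have $|r_i|\ge2$, so $|b_i|\ge2$ and $b_i$ has the sign of $r_i$. If $b_i=\pm2$
is not the last entry, then $|r_i|>2$, so $r_{i+1}$ has the opposite sign. Thus
every entry is marked.

If $K_r$ is not a torus knot, this expansion has length $\ell\ge2$. If it is not
mixed, then $|b_{\ell-1}|\ge3$, and flipping $b_\ell$ gives a mixed expansion.
\end{proof}

The next lemma, which also follows from the classification in \cite{HS}, is
needed only in Section~5.

\begin{lemma}\label{three}
A 2-bridge knot with exactly three distinct boundary slopes either has genus
one, or is equivalent to $K_{2n/q}$ with $q=2nk+1$, $n\ge1$, and $k\ge3$ odd.
\end{lemma}

\begin{proof}
The knot is not a torus knot, so by Lemma~\ref{count}(i) an expansion with all
entries marked has length two. Call it $(A,B)$. Since $q=|AB-1|$ is odd, at
least one entry is even. We are done if both are.

Suppose that exactly one is even, and take $A>0$ by passing to the mirror image.
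If $B=2$, then flipping $B$ gives the even expansion $(A-1,-2)$. If $B\ge3$, then
$A\ge3$ because $A$ is marked. Flipping $A$ and flipping $B$ then give mixed
expansions with different values of $\sigma$, and Lemma~\ref{count}(ii) gives
four slopes, a contradiction. If $B<0$, then $q=A|B|+1$ and the knot is
equivalent to both $K_{|B|/q}$ and $K_{A/q}$. One of these has the required
form.
\end{proof}

\section{Ohtsuki, Riley, Sakuma pairs}

For $\xi\in\mathbb Q\cup\{\infty\}$, let $\Gamma_\xi$ be the group generated by
the reflections in the edges of the Farey graph that end at $\xi$. The ORS pairs
are the pairs $(K_{r'},K_r)$ in which $r'$ lies in the orbit of $r$ under
$\langle\Gamma_\infty,\Gamma_r\rangle$.

\begin{theorem}\label{five}
Let $K_{r'}\ge K_r$ be a nontrivial ORS pair. Then either
\begin{enumerate}
\item[i.] both knots are torus knots, and $K_{r'}$ has exactly two distinct
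boundary slopes, or
\item[ii.] $K_{r'}$ has five or more distinct boundary slopes.
\end{enumerate}
\end{theorem}

We start from the continued fraction for $r'$ found in \cite[Section 5]{ORS}.
We repeat its derivation, since we want it in our sign convention and for an
arbitrary expansion of $r$. Let $\mathbf a^{-1}$ denote the reverse of
$\mathbf a$.

\begin{lemma}[Ohtsuki--Riley--Sakuma]\label{form}
Let $K_{r'}\ge K_r$ be a nontrivial ORS pair, and let $\mathbf a$ be any
expansion of $r$. Then, modulo $1$,
\begin{equation}\label{ors}
r'=[0;\ \epsilon_0\mathbf a,\ 2c_1,\ \epsilon_1\mathbf a^{-1},\ 2c_2,\
\epsilon_2\mathbf a,\ \dots,\ 2c_n,\ \epsilon_n\mathbf a],
\end{equation}
where $n\ge2$ is even, $c_i\in\mathbb Z$, $\epsilon_i=\pm1$, and
$\epsilon_{i-1}=\epsilon_i$ whenever $c_i=0$.
\end{lemma}

\begin{proof}
Translate $r$ and $r'$ by the same integer so that $r=[0;\mathbf a]$. Let
$S(\xi)=-1/\xi$, $T(\xi)=\xi+1$ and $R(\xi)=-\xi$, and put
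$g=g_{\mathbf a}=ST^{a_1}S\cdots T^{a_\ell}S$. Then $g(\infty)=r$, so
$\Gamma_r=g\Gamma_\infty g^{-1}$. The group $\Gamma_\infty$ consists of the maps
$T^{2c}$ and $T^{2c}R$. Hence
\[
r'=\gamma_0\,g\,\gamma_1\,g^{-1}\,\gamma_2\,g\cdots\gamma_n\,g(\infty)
\]
with $n$ even and $\gamma_i\in\Gamma_\infty$. Taking $n$ least, we have
$\gamma_i\ne1$ for $i\ge1$. Also $n>0$, because $K_{r'}\not\equiv K_r$.

Now substitute $g^{-1}=g_{-\mathbf a^{-1}}$, and move every $R$ to the right
using $Rg_{\mathbf b}=g_{-\mathbf b}R$, $RT=T^{-1}R$ and $R(\infty)=\infty$. This
gives \eqref{ors}, with $\epsilon_{i-1}=\epsilon_i$ exactly when $\gamma_i$
involves $R$. If $c_i=0$, then $\gamma_i=R$.
\end{proof}

A zero is removed from a continued fraction by replacing $e,0,f$ with $e+f$.
Each zero in \eqref{ors} lies between two entries of the same sign, so removing
the zeros leaves an expansion $\mathbf b$ of $r'$.

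\begin{proof}[Proof of Theorem~\ref{five}]
Suppose first that $K_r$ is not a torus knot. By Lemma~\ref{nearest} we may
choose $\mathbf a$ mixed. Each of the $n+1\ge3$ blocks in \eqref{ors} then
contains a change of sign, and these all survive in $\mathbf b$. Together with
the last entry they give four marked entries. By Lemma~\ref{count}(i), there are
at least five slopes.

Now suppose that $K_r$ is a torus knot, and take $\mathbf a=(\pm q)$. Then
\[
\mathbf b=(A_0,C_1,A_1,\dots,C_h,A_h),
\]
where each $C_i$ is even and nonzero and each $|A_i|\ge3$. The sum of the $A_i$
is odd, since it is a sum of $n+1$ terms $\pm q$. If $h=0$, then $K_{r'}$ is a
torus knot and (i) holds.

Let $h\ge2$. All of the $A_i$ are marked, so if $C_h$ is marked too we have four
marked entries. Otherwise, after negating if necessary, $C_h=2$ and $A_h\ge3$.
Flipping $C_h$ gives an expansion that ends in $A_{h-1}-1,\,-2,\,A_h-1$. These
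three entries are marked, and so is $A_0$. Either way there are at least five
slopes.

Finally let $h=1$, and write $\mathbf b=(A,C,B)$, with $A+B$ odd. By
Lemma~\ref{count}(ii), it suffices to find three mixed expansions with different
values of $\sigma$.
\begin{itemize}
\item If $AB<0$, take $\mathbf b$, the result of flipping $C$, and the result of
flipping both $A$ and $B$. In the last of these the two changes to $C$ cancel.
All three are mixed expansions, and their values of $\sigma$ fall short of
$\sigma(\mathbf b)$ by the distinct numbers $0$, $C$ and $A+B$.
\item If $AB>0$, we may assume $A,B>0$. After flipping $C$ if it is positive, we
have an expansion $(A',\dots,B')$ with $A',B'\ge2$, $A'\ne B'$, and at least one
middle entry, all middle entries being negative. Take this expansion, the result
of flipping $A'$, and the result of flipping $B'$. All three are mixed, and
$\sigma$ drops by the distinct numbers $0$, $A'$ and $B'$. \qedhere
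\end{itemize}
\end{proof}

The bound is attained by $K_{7/45}\ge K_{1/3}$, as observed in \cite{HS}. This
is the last case of the proof, with $\mathbf b=(6,-2,3)$. The three mixed
expansions have $\sigma=1,-5,-2$, and the extreme values are $3$ and $-8$.

\section{Knots with three boundary slopes}

\begin{theorem}\label{minimal}
Every 2-bridge knot with exactly three distinct boundary slopes is minimal.
\end{theorem}

The main step concerns the second family in Lemma~\ref{three}. The \emph{degree}
of a nonconstant meromorphic function on a compact connected Riemann surface is
its number of poles, or equally of zeros, counted with multiplicity.

Define polynomials by $P_0=0$, $P_1=1$ and $P_{j+1}(s)=sP_j(s)-P_{j-1}(s)$. For
$j\ge1$, $P_j$ is monic of degree $j-1$ and $P_j(2)=j$. Induction gives
\[
P_{j+1}^2-sP_{j+1}P_j+P_j^2=1,
\]
so consecutive $P_j$ are coprime. By the Cayley--Hamilton theorem, a matrix
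$X\in SL_2$ of trace $s$ satisfies $X^j=P_j(s)X-P_{j-1}(s)I$.

\begin{lemma}\label{degree}
Let $q=2nk+1$, with $k=2m+1$ and $m,n\ge1$. Let $F$ be the field of meromorphic
functions on a compact connected Riemann surface. Suppose that a nonabelian
representation of the group of $K_{2n/q}$ in $SL_2(F)$ has nonconstant meridian
trace $\tau$. Then $\deg\tau^2=kd$ for some integer $d$ with $n\le md$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{Riley} to the mirror image, with $p=q-2n$. For $0<i<q$ we
have $(i-1)/k<2ni/q<i/k$, so $\epsilon_i=(-1)^{i-\lceil i/k\rceil}$. Thus the
exponents repeat the pattern $+,-,\dots,+$ of length $k$, and
\[
w=v^n,\qquad v=(xy^{-1})^mx\cdot(yx^{-1})^my.
\]
We use the same letters for the images of these elements in $SL_2(F)$, where
$x\ne y$. Put
\[
s=\tr xy^{-1},\quad z=\tr xy-2,\quad t=\tr v,\quad
\alpha=P_{m+1}(s),\quad\beta=P_m(s).
\]
The identity $\tr xy+\tr xy^{-1}=\tr x\tr y$ reads $\tau^2=s+z+2$.

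We first write the relation $wx=yw$ in terms of traces. Since
$(xy^{-1})^mx=(xy^{-1})^{m+1}y=\alpha x-\beta y$, and likewise with $x$ and $y$
exchanged,
\[
v=\alpha^2xy+\beta^2yx-\alpha\beta(x^2+y^2).
\]
Taking traces, and using $\tr x^2=\tr y^2=s+z$ and
$\alpha^2-s\alpha\beta+\beta^2=1$, we get
\begin{equation}\label{t}
t=2+z(\alpha-\beta)^2.
\end{equation}
The Cayley--Hamilton theorem also gives
\[
xyx-yxy=(z+1)(x-y),\quad yx^2-y^2x=x-y,\quad x^3-y^3=(s+z+1)(x-y).
\]
Therefore
\[
vx-yv=\bigl(\alpha^2(z+1)+\beta^2-\alpha\beta(s+z)\bigr)(x-y)
=\bigl(1+z\alpha(\alpha-\beta)\bigr)(x-y).
\]
As $w=P_n(t)v-P_{n-1}(t)I$ and $x\ne y$, the relation $wx=yw$ becomes
\begin{equation}\label{rel}
P_n(t)-P_{n-1}(t)+z\alpha(\alpha-\beta)P_n(t)=0.
\end{equation}

By \eqref{t}, the left side of \eqref{rel} is a polynomial in $s$ and $z$ that
equals $1$ when $z=0$. This has two consequences. First, $z$ can vanish only at
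poles of $s$. Second, $s$ is nonconstant, since otherwise $z$, and hence $\tau$,
would be constant. Let $d=\deg s$.

Multiplying \eqref{rel} by $\alpha-\beta$ and using \eqref{t} separates the
variables:
\begin{equation}\label{sep}
\frac{(t-2)P_n(t)}{P_n(t)-P_{n-1}(t)}=\frac{P_m(s)}{P_{m+1}(s)}-1.
\end{equation}
(The right denominator is nonzero because $s$ is nonconstant. If the left one
were zero, its numerator would be zero too, but these two polynomials are
coprime.) The left side is a rational function of degree $n$ in $t$, and the
right side is one of degree $m\ge1$ in $s$. So $t$ is nonconstant and
$n\deg t=md$. In particular $n\le md$.

At a pole of $s$ the right side of \eqref{sep} equals $-1$, so $t$ is neither
$2$ nor $\infty$ there. Since $\alpha-\beta$ has degree $m$ in $s$, equation
\eqref{t} shows that $z$ vanishes there to $2m$ times the order of the pole.
These are all the zeros of $z$, so $\deg z=2md$. Moreover $s$ and $z$ have no
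common pole. Hence
\[
\deg\tau^2=\deg(s+z+2)=d+2md=kd. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minimal}]
Let $K_1$ have exactly three slopes, and suppose that $K_1\ge K_2$ with $K_2$
nontrivial. By Theorem~\ref{BB}, $K_2$ is a 2-bridge knot whose determinant
$q_2\ge3$ divides the determinant $q_1$ of $K_1$, and it suffices to prove that
$q_1=q_2$. We take the two cases of Lemma~\ref{three} in turn.

If $K_1$ has genus one, we argue as in \cite{SW2}. An epimorphism of knot groups
makes $\Delta_{K_2}$ a divisor of $\Delta_{K_1}$, which has degree at most two.
The degree of $\Delta_{K_2}$ is even, and is not zero because $q_2>1$. Since
both polynomials are $\pm1$ at $1$, they agree up to a unit, and $q_1=q_2$.

Otherwise $K_1\equiv K_{2n/q_1}$, with $q_1=2nk+1$ and $k=2m+1\ge3$. Let $\Phi$
be the polynomial that Theorem~\ref{Riley} gives for $K_2$. Factor it over
$\mathbb C$ into irreducible factors $\Psi_i$, monic in $u$ and possibly
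repeated. Their degrees $D_i\ge1$ in $u$ add up to $(q_2-1)/2$.

On the compact Riemann surface of the curve $\Psi_i=0$, the function $M$ has
degree $D_i$, so $(M+M^{-1})^2$ has degree $4D_i$. Riley's matrices give a
nonabelian representation of the group of $K_2$ over the function field of this
surface. Composing with the epimorphism gives one for $K_1$, with meridian trace
$M+M^{-1}$. By Lemma~\ref{degree}, $4D_i=kd_i$ with $n\le md_i$. As $k$ is odd,
we may write $D_i=kj_i$ and $d_i=4j_i$. Setting $j=\sum j_i$, we obtain
\[
q_2=2kj+1\qquad\text{and}\qquad n\le4mj<q_2.
\]
Now $q_2$ divides $q_1-q_2=2k(n-j)$ and is prime to $2k$, so it divides $n-j$.
Both $n$ and $j$ lie strictly between $0$ and $q_2$. Therefore $n=j$ and
$q_1=q_2$.
\end{proof}

Hoste and Shanahan conjectured that 2-bridge knots with exactly four slopes are
also minimal, and noted that this would follow from Theorem~\ref{five} if all
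epimorphisms between 2-bridge knot groups came from the ORS construction. That
is now known by \cite{ALSS,GR}. We do not know whether the four-slope case can
also be reached by a degree count like Lemma~\ref{degree}.

\end{document}
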